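\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hil}{\mathfrak{H}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\dm}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\TA}{\mathcal{T}_{\mathbf{A}}}
\newcommand{\vG}{{\bm{\Gamma}}}
\newcommand{\vnu}{{\bm{\nu}}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vjp}{\mathbf{j}^{\mathrm{p}}}
\newcommand{\iden}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
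\newcommand{\UEG}{\mathrm{UEG}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The magnetic electron gas via subadditivity]{Thermodynamic limit for the magnetic uniform electron gas via subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Csirik, Laestadius and Tellgren showed that the electron gas of constant density and constant vorticity has a well-defined energy per volume. We give a short proof of their theorem at full strength. The main tool is a way of superposing fermionic states with overlapping supports that produces no direct Coulomb error. It makes the quantum indirect energy approximately subadditive, after which a packing with cubes suffices. Neither the Graf--Schenker inequality nor any averaging over tilings is needed.
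\end{abstract}

\maketitle

\section{Introduction}

The uniform electron gas (UEG) was defined by Lewin, Lieb and Seiringer \cite{LLS18,LLS20} by prescribing a constant density in a large domain and minimizing the energy, with the direct term removed. For classical particles this indirect energy is subadditive, and the thermodynamic limit follows from a packing argument going back to Fisher \cite{Fisher}, see \cite[Section 2]{LLS18}. In the quantum case the Pauli principle destroys subadditivity, and \cite{LLS18,LLS20} rely instead on the Graf--Schenker inequality \cite{GS}.

Csirik, Laestadius and Tellgren \cite{CLT} treated the magnetic case, where the vorticity is prescribed too. Their proof combines two decoupling estimates on a tiling by tetrahedra. The lower one comes from the Graf--Schenker inequality, and the upper one from averaging over translations, rotations and dilations of the tiling. It also needs a general representability theorem for density-current pairs. The recent work on periodic densities \cite{CL} and on spin spirals \cite{CsSpin} builds on \cite{LLS20} as well.

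Here we show that the classical packing argument works for the quantum gas, with or without vorticity. The obstacle is that quantum densities must be cut off smoothly. Packed subsystems therefore leave gaps, and a state that fills the gaps exactly has to overlap the subsystems. We keep each particle of the subsystems with probability $1-\epsilon$, and use the room this creates for an independent state that supplies the missing density. Theorem~\ref{supthm} says that this is compatible with Fermi statistics, and that the only new term in the indirect Coulomb energy is a nonpositive exchange term. This single upper bound gives both halves of the thermodynamic limit. Apart from standard facts about Fock space, including the existence of quasi-free states, the proof is self-contained.

Several ingredients are borrowed. Reserving a fraction $\epsilon$ for a quasi-free state is the idea of the rough subadditivity estimate of \cite{LLS20}, which is the closest earlier result to our Proposition~\ref{subprop}. There a convex combination of states is used, at the price of a direct Coulomb error (see Remark~\ref{convrem}). Gaps between disjoint subsystems are also filled with a quasi-free state in Csirik's proof that the UEG and Jellium energies agree \cite{CsJel}. The construction behind Theorem~\ref{supthm} is the fermionic beam splitter, or convolution \cite{Hudson,LB}, a special case of localization in Fock space \cite{DG,Lewin}. Our contribution is to use it in place of the convex combination.

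\section{Setting}

\subsection{States}

Let $\Hil=L^2(\RR^3)$, and let $\Fock=\Fock(\Hil)$ be the fermionic Fock space, with creation and annihilation operators $a^*(u)$ and $a(u)$. A \emph{state} is an operator $\vG\ge0$ on $\Fock$ of trace one that commutes with the number operator $\mathcal N$. Its reduced density matrices are defined by
\begin{align*}
\langle u,\gamma_\vG v\rangle&=\Tr \vG\, a^*(v)a(u),\\
\langle u_1\otimes u_2,\gamma^{(2)}_\vG\, v_1\otimes v_2\rangle&=\Tr\vG\, a^*(v_1)a^*(v_2)a(u_2)a(u_1),
\end{align*}
and their diagonals are the density $\rho_\vG(x)$ and the pair density $\rho^{(2)}_\vG(x,y)$. The Coulomb energy, the direct energy and their difference are
\[
\Cc(\vG)=\frac12\iint\frac{\rho^{(2)}_\vG(x,y)}{|x-y|}\,\dd x\,\dd y,\qquad
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\dd x\,\dd y,
\]
\[
\WC(\vG)=\Cc(\vG)-D(\rho_\vG).
\]
Let $\dm$ be the set of states with $\Tr(-\Delta\gamma_\vG)<\infty$. Let $\dm_0\subset\dm$ consist of those for which $\rho_\vG$ is bounded and compactly supported and $\Cc(\vG)<\infty$. Since $|x-y|^{-1}$ is bounded away from zero on bounded sets, $\gamma_\vG^{(2)}$ is trace class for $\vG\in\dm_0$.

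\subsection{One-particle quantities}

One always has $0\le\gamma_\vG\le1$. Conversely, by \cite{BLS}, every trace-class operator $0\le\gamma\le1$ is the one-particle density matrix of a \emph{quasi-free state}, for which $\gamma^{(2)}=(\gamma\otimes\gamma)(1-X)$. Here $X$ exchanges the two factors of $\Hil\otimes\Hil$. If $\gamma$ has finite kinetic energy and a bounded, compactly supported density, then this state lies in $\dm_0$ and
\begin{equation}\label{quasifree}
\WC(\vG)=-\frac12\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,\dd x\,\dd y\le0.
\end{equation}

If $\gamma_\vG=\sum_p\lambda_p|\phi_p\rangle\langle\phi_p|$, the \emph{paramagnetic current density} of $\vG\in\dm$ is $\vjp_\vG=\sum_p\lambda_p\Imag(\ol{\phi_p}\nabla\phi_p)$, and its \emph{vorticity} is $\rot(\vjp_\vG/\rho_\vG)$. The density, the current and the kinetic energy are all linear in $\gamma_\vG$.

\subsection{The current-density functionals}

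As in \cite{CLT}, we use the grand-canonical form of the Vignale--Rasolt functional \cite{VR},
\[
F(\rho,\vjp)=\inf\big\{\Tr(-\Delta\gamma_\vG)+\Cc(\vG):\ \vG\in\dm,\ \rho_\vG=\rho,\ \vjp_\vG=\vjp\big\},
\]
and write $T(\rho,\vjp)$ for the same infimum without $\Cc$. The \emph{gauge-corrected} indirect and kinetic energies are
\[
\boxed{\ol E(\rho,\vjp)=F(\rho,\vjp)-D(\rho)-\int\frac{|\vjp|^2}{\rho},\qquad
\ol T(\rho,\vjp)=T(\rho,\vjp)-\int\frac{|\vjp|^2}{\rho}.}
\]

\section{Main results}

\subsection{The magnetic uniform electron gas}

Fix a density $\rho_0\ge0$ and a vorticity $\vnu_0\in\RR^3$. Put $\nu_0=|\vnu_0|$ and
\[
\vA(x)=\tfrac12\vnu_0\times x,
\]
so that $\rot\vA=\vnu_0$. Let $B_r$ be the open ball of radius $r$ about the origin. By a \emph{regularization function} we mean any $0\le\eta\in C_c^\infty(\RR^3)$ with $\supp\eta\subset B_1$ and $\int\eta=1$, and we set $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$. For a bounded open set $\Omega$ and $\rho=\rho_0\,\iden_\Omega*\eta_\delta$, the indirect and kinetic energies per volume are
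\[
\boxed{e_{\Omega,\eta_\delta}(\rho_0,\vnu_0)=\frac{\ol E(\rho,\rho\vA)}{|\Omega|},\qquad
\tau_{\Omega,\eta_\delta}(\rho_0,\vnu_0)=\frac{\ol T(\rho,\rho\vA)}{|\Omega|}.}
\]
Their difference $e^\xc_{\Omega,\eta_\delta}=e_{\Omega,\eta_\delta}-\tau_{\Omega,\eta_\delta}$ is the exchange-correlation energy per volume.

A sequence $\{\Omega_N\}$ has a \emph{uniformly regular boundary} if, for some $C_0>0$,
\begin{equation}\label{fisher}
|\partial\Omega_N+B_r|\le C_0\,r\,|\Omega_N|^{2/3}\qquad\text{for all } 0<r\le|\Omega_N|^{1/3}/C_0.
\end{equation}
This is the condition used in the proof in \cite{CLT}. The definition displayed there asks for the larger range $r\le|\Omega_N|^{2/3}/C_0$, and so is covered as well.

\begin{theorem}[Uniform electron gas \cite{CLT}]\label{mainthm}
Let $\rho_0\ge0$ and $\vnu_0\in\RR^3$. Suppose that the bounded open sets $\Omega_N\subset\RR^3$ satisfy \eqref{fisher} and $|\Omega_N|\to\infty$, and that the numbers $\delta_N>0$ satisfy $\delta_N/|\Omega_N|^{1/3}\to0$ and $\delta_N|\Omega_N|^{1/3}\to\infty$. Then, for every regularization function $\eta$, the limit
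\[
e_\UEG(\rho_0,\nu_0)=\lim_{N\to\infty}e_{\Omega_N,\eta_{\delta_N}}(\rho_0,\vnu_0)
\]
exists and is finite. It does not depend on $\{\Omega_N\}$, $\{\delta_N\}$, $\eta$ or the direction of $\vnu_0$. The same is true with $\tau$ or $e^\xc$ in place of $e$.
\end{theorem}

The sets $\Omega_N$ need not be connected, and the condition $\int x\,\eta(x)\,\dd x=0$ of \cite{CLT} is not required. On the other hand, we do not recover the separate result of \cite{CLT} on the rate of convergence for tetrahedra.

\subsection{Superposition of states}

The proof rests on the following statement, in which the vorticity plays no role.

\begin{theorem}[Superposition]\label{supthm}
Let $\vG_1,\dots,\vG_m\in\dm_0$, and suppose that $\rho_{\vG_j}$ vanishes outside a measurable set $S_j$. Let $t_1,\dots,t_m\ge0$ satisfy $\sum_jt_j\iden_{S_j}\le1$. Then there is a state $\vG\in\dm_0$ with
\[
\gamma_\vG=\sum_{j=1}^mt_j\gamma_{\vG_j}\qquad\text{and}\qquad\WC(\vG)\le\sum_{j=1}^mt_j^2\,\WC(\vG_j).
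\]
\end{theorem}

\begin{remark}\label{convrem}
For disjoint $S_j$ and $t_j=1$, one can take the usual antisymmetrized product. For $m=2$ and $t_1+t_2=1$, the convex combination has the right one-particle density matrix, but
\[
\WC(t_1\vG_1+t_2\vG_2)=t_1\WC(\vG_1)+t_2\WC(\vG_2)+t_1t_2D(\rho_{\vG_1}-\rho_{\vG_2}).
\]
The last term is of long range and can exceed the volume. Theorem~\ref{supthm} has no such term.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem~\ref{supthm}}
\leavevmode

\noindent\textbf{Step 1. The state.}
Put $\chi_j=\sqrt{t_j}\,\iden_{S_j}$ for $1\le j\le m$, and $\chi_0=(1-\sum_{j\ge1}\chi_j^2)^{1/2}$. Then $Vu=(\chi_0u,\dots,\chi_mu)$ is an isometry from $\Hil$ into $\mathfrak K=\Hil\oplus\dots\oplus\Hil$. The Fock space of a direct sum is the tensor product of the Fock spaces, and we use this fact twice.

First, with $\vG_0$ the vacuum, $\widetilde\vG=\vG_0\otimes\vG_1\otimes\dots\otimes\vG_m$ is a state on $\Fock(\mathfrak K)$. Write $a_j(u)$ for the annihilation operator of $u$ placed in the $j$th summand of $\mathfrak K$.

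Second, $\mathfrak K=V\Hil\oplus(V\Hil)^\perp$ gives $\Fock(\mathfrak K)\simeq\Fock\otimes\Fock'$, where $\Fock'=\Fock((V\Hil)^\perp)$. Under this identification,
\[
a(u)\otimes1=\sum_{j=0}^ma_j(\chi_ju).
\]
We define $\vG=\Tr_{\Fock'}\widetilde\vG$. It is nonnegative and has trace one. It commutes with $\mathcal N$ because $\widetilde\vG$ commutes with the total number operator $\mathcal N\otimes1+1\otimes\mathcal N'$.

\smallskip
\noindent\textbf{Step 2. Its density matrices.}
For $j\ge1$, abbreviate $\gamma_j=\gamma_{\vG_j}$, $\rho_j=\rho_{\vG_j}$, and so on. If $u$ vanishes on $S_j$, then $\Tr a(u)\vG_ja^*(u)=\langle u,\gamma_ju\rangle=0$, and hence $a_j(u)\widetilde\vG=0$. Also $a_0(u)\widetilde\vG=0$ for all $u$. Since annihilation operators anticommute, in the expectation of a normal-ordered product we may therefore replace $a(u)\otimes1$ by $\sum_{j\ge1}\sqrt{t_j}\,a_j(u)$, and likewise for the adjoints.

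Now expand the products. The state $\widetilde\vG$ commutes with the number operator of each summand. So a monomial has zero expectation unless, for every $j$, it contains $a_j^*$ and $a_j$ equally often. For $j\ne k$, the surviving mixed terms are
\begin{align*}
\Tr\widetilde\vG\,a_j^*(v_1)a_k^*(v_2)a_k(u_2)a_j(u_1)&=\langle u_1,\gamma_jv_1\rangle\langle u_2,\gamma_kv_2\rangle,\\
\Tr\widetilde\vG\,a_j^*(v_1)a_k^*(v_2)a_j(u_2)a_k(u_1)&=-\langle u_2,\gamma_jv_1\rangle\langle u_1,\gamma_kv_2\rangle.
\end{align*}
It follows that
\[
\gamma_\vG=\sum_jt_j\gamma_j,\qquad
\gamma^{(2)}_\vG=\sum_jt_j^2\gamma_j^{(2)}+\sum_{j\ne k}t_jt_k(\gamma_j\otimes\gamma_k)(1-X).
\]

\smallskip
\noindent\textbf{Step 3. Its Coulomb energy.}
On the diagonal, the terms $\rho_j(x)\rho_k(y)$ with $j\neq k$ cancel exactly against the mixed terms of $D(\rho_\vG)$. What remains is
\[
\WC(\vG)=\sum_jt_j^2\,\WC(\vG_j)-\frac12\sum_{j\ne k}t_jt_k\iint\frac{\gamma_j(x,y)\gamma_k(y,x)}{|x-y|}\,\dd x\,\dd y.
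\]
Write $\gamma_j=\sum_p\lambda_p|\phi_p\rangle\langle\phi_p|$ and $\gamma_k=\sum_q\mu_q|\psi_q\rangle\langle\psi_q|$, and put $w_{pq}=\phi_p\ol{\psi_q}$. Then
\[
\gamma_j(x,y)\gamma_k(y,x)=\sum_{p,q}\lambda_p\mu_q\,w_{pq}(x)\ol{w_{pq}(y)}.
\]
The series is dominated by $(\rho_j(x)\rho_k(x)\rho_j(y)\rho_k(y))^{1/2}$, which is bounded and compactly supported, so it may be integrated term by term. Each term contributes a nonnegative amount, because $|x|^{-1}$ has a positive Fourier transform. This proves the bound on $\WC(\vG)$, and with it $\vG\in\dm_0$.\qed

\subsection{A priori bounds}

Theorem~\ref{mainthm} is trivial for $\rho_0=0$, so let $\rho_0>0$. From now on, $C$ denotes constants that depend only on $\rho_0$ and $\nu_0$.

A \emph{profile} is a function $f\in C_c^\infty(\RR^3)$ with $0\le f\le1$. We write
\[
S_f=\{f>0\},\qquad\Sigma_f=\{0<f<1\},\qquad I(f)=\int|\nabla\sqrt f|^2.
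\]
Taylor's formula gives $0\le f(x)+\nabla f(x)\cdot y+\frac12\|D^2f\|_\infty|y|^2$ for all $y$. Minimizing over $y$ yields Glaeser's inequality $|\nabla f|^2\le2\|D^2f\|_\infty f$. Thus $\sqrt f$ is Lipschitz, and
\begin{equation}\label{glaeser}
I(f)=\int_{\Sigma_f}\frac{|\nabla f|^2}{4f}\le\frac12\|D^2f\|_\infty|\Sigma_f|.
\end{equation}

Call $\vG\in\dm_0$ \emph{admissible for $\rho$} if $\rho_\vG=\rho$ and $\vjp_\vG=\rho\vA$. For such a state, expanding the square shows that
\[
\TA(\vG):=\Tr(-i\nabla-\vA)^2\gamma_\vG=\Tr(-\Delta\gamma_\vG)-\int\frac{|\vjp_\vG|^2}{\rho_\vG}.
\]
So the gauge correction turns the kinetic energy into a magnetic one. Fix $\alpha\in\{0,1\}$ and define, for a profile $f$,
\[
\boxed{\EC(f)=\inf\big\{\TA(\vG)+\alpha\WC(\vG):\ \vG\text{ admissible for }\rho_0f\big\}.}
\]
For $\alpha=1$ this equals $\ol E(\rho_0f,\rho_0f\vA)$. For $\alpha=0$ it equals $\ol T(\rho_0f,\rho_0f\vA)$, since every state may then be replaced by the quasi-free state with the same $\gamma$, which lies in $\dm_0$. We treat the two cases together.

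The upper bound uses coherent states, in the spirit of \cite{Lieb81,LSY}, multiplied by $\sqrt\rho$ as in \cite{LLS18}.

\begin{lemma}[Trial state]\label{triallemma}
Let $h$ be a profile and $M>0$. There is a state $\vG$, admissible for $Mh$, with $\WC(\vG)\le0$ and
\[
\TA(\vG)\le MI(h)+c\big(M^{5/3}+\nu_0^2M^{1/3}\big)\int h,
\]
where $c$ is a universal constant.
\end{lemma}

\begin{proof}
By scaling a fixed function, choose a real, even, smooth $u$ with $\|u\|_2=1$, supported in a cube of volume $1/M$ centered at the origin. Then
\[
\|u\|_1^2\le M^{-1},\qquad\|\nabla u\|_2^2\le cM^{2/3},\qquad\|\vA u\|_2^2\le c\,\nu_0^2M^{-2/3}.
\]
With $\rho=Mh$, set
\[
\psi_z(x)=\sqrt{\rho(x)}\,u(x-z)\,e^{i\vA(z)\cdot x},\qquad\gamma=\int_{\RR^3}|\psi_z\rangle\langle\psi_z|\,\dd z.
\]
Since $|\langle\psi_z,\phi\rangle|\le\sqrt M\,(|u|*|\phi|)(z)$, Young's inequality gives $0\le\gamma\le M\|u\|_1^2\le1$. The density of $\gamma$ is $\rho$. Its current is
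\[
\rho(x)\int u(x-z)^2\vA(z)\,\dd z=\rho(x)\vA(x),
\]
because $\vA$ is linear and $u$ is even. Finally,
\[
|(-i\nabla-\vA)\psi_z(x)|^2=\big|\nabla_x\big(\sqrt{\rho(x)}\,u(x-z)\big)\big|^2+\rho(x)|\vA(x-z)|^2u(x-z)^2.
\]
Integrating in $z$ and $x$, and using $\int u\nabla u=0$, we get
\[
\Tr(-i\nabla-\vA)^2\gamma=\int|\nabla\sqrt\rho|^2+\big(\|\nabla u\|_2^2+\|\vA u\|_2^2\big)\int\rho.
\]
Take for $\vG$ the quasi-free state of $\gamma$, and recall \eqref{quasifree}.
\end{proof}

For the lower bound one could quote the Lieb--Oxford inequality \cite{LO}. Our densities are bounded, so Onsager's simpler argument \cite{Onsager} is enough.

\begin{lemma}[Stability]\label{stablemma}
Every $\vG\in\dm_0$ satisfies $\WC(\vG)\ge-\big(\frac12+2\pi\|\rho_\vG\|_\infty\big)\int\rho_\vG$.
\end{lemma}

\begin{proof}
Let $\rho=\rho_\vG$ and $v(x)=(1-e^{-|x|})/|x|$. The function $v$ is continuous, has a positive Fourier transform, and satisfies $v(0)=1$ and $v(x)\le|x|^{-1}$. The $v$-energy of the measure $\sum_{j=1}^n\delta_{x_j}-\rho$ is thus nonnegative, so
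\[
\sum_{j<k}\frac1{|x_j-x_k|}\ge\sum_{j=1}^n(v*\rho)(x_j)-\frac12\int\rho\,(v*\rho)-\frac n2.
\]
Taking expectations gives $\Cc(\vG)\ge\frac12\int\rho\,(v*\rho)-\frac12\int\rho$. Now subtract $D(\rho)$ and use $\int(|x|^{-1}-v(x))\,\dd x=4\pi$.
\end{proof}

Together with $\TA\ge0$, the two lemmas show that every profile satisfies
\begin{equation}\label{apriori}
-C\int f\le\EC(f)\le C\int f+C\,I(f).
\end{equation}

\subsection{Transformation properties}

The following symmetries also appear in \cite{CLT}. We indicate the vorticity by a subscript where it changes.

\begin{lemma}\label{translemma}
For every profile $f$, every $z\in\RR^3$ and every $R\in\mathrm{SO}(3)$,
\[
\EC(f(\cdot-z))=\EC(f)\qquad\text{and}\qquad\EC_{R^{-1}\vnu_0}(f\circ R)=\EC_{\vnu_0}(f).
\]
\end{lemma}

\begin{proof}
The magnetic translation $\phi\mapsto e^{i\vA(z)\cdot x}\phi(x-z)$ is unitary and commutes with $-i\nabla-\vA$. Applied to every particle, it translates $\rho_\vG$, $\rho^{(2)}_\vG$ and
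\[
\vjp_\vG-\rho_\vG\vA=\sum_p\lambda_p\Real\big(\ol{\phi_p}\,(-i\nabla-\vA)\phi_p\big)
\]
by $z$, and it preserves $\TA$ and $\WC$. This gives the first identity. For the second, use the unitary $\phi\mapsto\phi\circ R$ and the relation $R^{-1}(\vnu_0\times Rx)=(R^{-1}\vnu_0)\times x$.
\end{proof}

\subsection{Approximate subadditivity}

We say that the profiles $f_1,\dots,f_m$ are \emph{packed in} the profile $g$ if the sets $S_{f_j}$ are pairwise disjoint and contained in $\{g=1\}$. The case $m=0$ is allowed.

\begin{proposition}\label{subprop}
If $f_1,\dots,f_m$ are packed in $g$ and $0<\epsilon<1$, then
\begin{equation}\label{subadd}
\EC(g)\le\sum_j\EC(f_j)+C\epsilon^{1/3}\int g+\frac C\epsilon\bigg(\int\Big(g-\sum_jf_j\Big)+I(g)+\sum_jI(f_j)\bigg).
\end{equation}
\end{proposition}

\begin{proof}
The function $h=g-(1-\epsilon)\sum_jf_j$ is a profile. On $S_{f_j}$ we have $h=1-(1-\epsilon)f_j\ge\epsilon f_j$ and $|\nabla h|\le|\nabla f_j|$. Outside these sets, $h=g$ and $\nabla h=\nabla g$. Hence
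\begin{equation}\label{hbounds}
I(h)\le I(g)+\frac1\epsilon\sum_jI(f_j),\qquad\int h\le\int\Big(g-\sum_jf_j\Big)+\epsilon\int g.
\end{equation}

Let $\vG_j$ be admissible for $\rho_0f_j$, and let $\vG'$ be the state of Lemma~\ref{triallemma} for $h$ and $M=\rho_0/\epsilon$. Apply Theorem~\ref{supthm}, giving each $\vG_j$ the weight $1-\epsilon$ and the set $S_{f_j}$, and giving $\vG'$ the weight $\epsilon$ and the set $\RR^3$. By linearity the resulting state is admissible for
\[
(1-\epsilon)\sum_j\rho_0f_j+\epsilon Mh=\rho_0g.
\]
Since $\WC(\vG')\le0$, we obtain
\[
\EC(g)\le\sum_j\Big((1-\epsilon)\TA(\vG_j)+\alpha(1-\epsilon)^2\WC(\vG_j)\Big)+\epsilon\TA(\vG').
\]
By $\TA\ge0$ and Lemma~\ref{stablemma}, the $j$th summand is at most $\TA(\vG_j)+\alpha\WC(\vG_j)+C\epsilon\int f_j$. By Lemma~\ref{triallemma}, $\epsilon\TA(\vG')\le\rho_0I(h)+C\epsilon^{-2/3}\int h$. Minimize over the $\vG_j$, and insert \eqref{hbounds} and $\sum_jf_j\le g$.
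\end{proof}

\subsection{Energy of a general profile}

We measure the boundary layer of a profile by
\[
b_r(f)=I(f)+|\Sigma_f+B_r|.
\]
For $f=\iden_\Omega*\eta_\delta$ we have $\Sigma_f\subset\partial\Omega+B_\delta$ and $\|D^2f\|_\infty\le\delta^{-2}\|D^2\eta\|_1$. So \eqref{glaeser} gives
\begin{equation}\label{smear}
b_r(\iden_\Omega*\eta_\delta)\le\|D^2\eta\|_1\,\delta^{-2}\,|\partial\Omega+B_\delta|+|\partial\Omega+B_{\delta+r}|.
\end{equation}

Fix once and for all a regularization function $\eta^0$, and for $\ell\ge5$ let $q_\ell=\iden_{(1,\ell-1)^3}*\eta^0$. This profile vanishes outside $(0,\ell)^3$ and equals $1$ on $(2,\ell-2)^3$. It satisfies $0\le\ell^3-\int q_\ell\le6\ell^2$, and $b_r(q_\ell)=O(\ell^2)$ for each fixed $r$. We define
\[
\boxed{e_*=\liminf_{\ell\to\infty}\frac{\EC(q_\ell)}{\ell^3},}
\]
and note that $|e_*|\le C$ by \eqref{apriori}. Below, $S-S=\{x-y:x,y\in S\}$.

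\begin{proposition}\label{profprop}
For every $\kappa>0$ there are $r,K>0$ such that all profiles $f$ satisfy
\[
\Big|\EC(f)-e_*\int f\Big|\le\kappa\,|S_f-S_f|+Kb_r(f).
\]
\end{proposition}

\begin{proof}
Put $G(f)=\EC(f)-e_*\int f$. This functional is translation invariant by Lemma~\ref{translemma}, it satisfies \eqref{subadd} with a larger $C$, and
\begin{equation}\label{Gcube}
\liminf_{\ell\to\infty}\ell^{-3}G(q_\ell)=0.
\end{equation}
With this $C$, choose $\epsilon$ so that $C\epsilon^{1/3}\le\kappa/2$, and set $K=C/\epsilon$. By \eqref{Gcube} we can then choose $\ell$ so that
\begin{equation}\label{ellchoice}
G(q_\ell)+K\big(6\ell^2+I(q_\ell)\big)\le\kappa\ell^3/2.
\end{equation}
Set $r=2\ell$.

\smallskip
\noindent\textbf{Step 1. Filling with cubes.}
We claim that whenever $f_1,\dots,f_m$ are packed in $g$,
\begin{equation}\label{fill}
G(g)\le\kappa\int g+Kb_r(g)+\sum_{j=1}^m\big(G(f_j)+Kb_r(f_j)\big).
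\end{equation}
Tile $\RR^3$ with open cubes of side $\ell$. Call a cube \emph{free} if $g=1$ and all $f_j=0$ on it. The number $n$ of free cubes satisfies $n\ell^3\le\int g$. Place a translate of $q_\ell$ in each free cube and add it to the family $\{f_j\}$. The enlarged family is still packed in $g$.

If a cube does not meet $\Sigma=\Sigma_g\cup\bigcup_j\Sigma_{f_j}$, then by connectedness each of $g,f_1,\dots,f_m$ is identically $0$ or $1$ on it. Such a cube is either free or has $g-\sum_jf_j=0$. All other cubes lie in $\Sigma+B_r$. Therefore
\[
\int\Big(g-\sum_jf_j\Big)-n\int q_\ell\le6n\ell^2+|\Sigma_g+B_r|+\sum_j|\Sigma_{f_j}+B_r|.
\]
Now apply \eqref{subadd} for $G$ to the enlarged family. By \eqref{ellchoice}, the free cubes contribute at most $n\kappa\ell^3/2\le\frac\kappa2\int g$, and \eqref{fill} follows.

\smallskip
\noindent\textbf{Step 2. Upper bound.}
Take $g=f$ and $m=0$ in \eqref{fill}, and use $\int f\le|S_f|\le|S_f-S_f|$.

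\smallskip
\noindent\textbf{Step 3. Lower bound.}
Fix $f\not\equiv0$ and write $S=S_f$. For large $L$, take a maximal family of pairwise disjoint translates $S+z_1,\dots,S+z_m$ inside $(2,L-2)^3$. By maximality, every $z$ with $S+z\subset(2,L-2)^3$ belongs to one of the sets $z_j+(S-S)$. Hence
\[
m\,|S-S|\ge(1-o(1))L^3\qquad\text{as }L\to\infty.
\]
The profiles $f(\cdot-z_j)$ are packed in $q_L$, so \eqref{fill} and \eqref{Gcube} give
\[
m\big(G(f)+Kb_r(f)\big)\ge G(q_L)-\kappa L^3-Kb_r(q_L)\ge-(\kappa+o(1))L^3.
\]
Dividing by $m$ and letting $L\to\infty$, we find $G(f)+Kb_r(f)\ge-\kappa|S-S|$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

Let $f_N=\iden_{\Omega_N}*\eta_{\delta_N}$ and $L_N=|\Omega_N|^{1/3}$, so that $\int f_N=L_N^3$. For fixed $r$ and large $N$, \eqref{smear} and \eqref{fisher} give
\[
\frac{b_r(f_N)}{L_N^3}\le C_0\bigg(\frac{\|D^2\eta\|_1}{\delta_NL_N}+\frac{\delta_N+r}{L_N}\bigg)\longrightarrow0.
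\]

Next, put $s=L_N/C_0$, and take a maximal set of points $x_1,\dots,x_k\in\Omega_N$ at mutual distance at least $2s$. The balls $x_j+B_s$ are disjoint and lie in $\Omega_N\cup(\partial\Omega_N+B_s)$, which has volume at most $2L_N^3$ by \eqref{fisher}. Thus $k\le2C_0^3/|B_1|$. Once $\delta_N\le s$, the balls $x_j+B_{3s}$ cover $S_{f_N}$, and so
\[
|S_{f_N}-S_{f_N}|\le k^2|B_{6s}|\le C_1L_N^3,
\]
with $C_1$ depending only on $C_0$. Proposition~\ref{profprop} now yields
\[
\limsup_{N\to\infty}\bigg|\frac{\EC(f_N)}{|\Omega_N|}-e_*\bigg|\le C_1\kappa\qquad\text{for every }\kappa>0.
\]
Hence $\EC(f_N)/|\Omega_N|\to e_*$, a number defined without reference to $\{\Omega_N\}$, $\{\delta_N\}$ or $\eta$.

For $R\in\mathrm{SO}(3)$, the profiles $f_N\circ R=\iden_{R^{-1}\Omega_N}*(\eta\circ R)_{\delta_N}$ satisfy the same hypotheses. By Lemma~\ref{translemma}, the limits for $\vnu_0$ and $R^{-1}\vnu_0$ therefore agree. The case $\alpha=1$ is the assertion for $e$, the case $\alpha=0$ is the assertion for $\tau$, and their difference gives the one for $e^\xc$.\qed

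\begin{thebibliography}{99}

\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. 76 (1994), 3--89.

\bibitem{CsJel} M. A. Csirik, \emph{Equality of the Jellium and the uniform electron gas energies}, arXiv:2610.20910 (2026).

\bibitem{CsSpin} M. A. Csirik, \emph{The transverse spin-gradient approximation in noncollinear spin density functional theory}, arXiv:2611.34301 (2026).

\bibitem{CL} M. A. Csirik and A. Laestadius, \emph{The non-uniform electron gas}, arXiv:2603.21200 (2026).

\bibitem{CLT} M. A. Csirik, A. Laestadius and E. I. Tellgren, \emph{Thermodynamic limit for the magnetic uniform electron gas and representability of density-current pairs}, arXiv:2401.10885 (2024).

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians}, Rev. Math. Phys. 11 (1999), 383--450.

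\bibitem{Fisher} M. E. Fisher, \emph{The free energy of a macroscopic system}, Arch. Rational Mech. Anal. 17 (1964), 377--410.

\bibitem{GS} G. M. Graf and D. Schenker, \emph{On the molecular limit of Coulomb gases}, Comm. Math. Phys. 174 (1995), 215--227.

\bibitem{Hudson} R. L. Hudson, \emph{A quantum-mechanical central limit theorem for anti-commuting observables}, J. Appl. Probab. 10 (1973), 502--509.

\bibitem{Lewin} M. Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{LLS18} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Statistical mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. 5 (2018), 79--116.

\bibitem{LLS20} M. Lewin, E. H. Lieb and R. Seiringer, \emph{The local density approximation in density functional theory}, Pure Appl. Anal. 2 (2020), 35--73.

\bibitem{Lieb81} E. H. Lieb, \emph{Thomas--Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. 53 (1981), 603--641.

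\bibitem{LO} E. H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. 19 (1981), 427--439.

\bibitem{LSY} E. H. Lieb, J. P. Solovej and J. Yngvason, \emph{Asymptotics of heavy atoms in high magnetic fields: II. Semiclassical regions}, Comm. Math. Phys. 161 (1994), 77--124.

\bibitem{LB} X. Lyu and K. Bu, \emph{Fermionic Gaussian testing and non-Gaussian measures via convolution}, arXiv:2409.08180 (2024).

\bibitem{Onsager} L. Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. 43 (1939), 189--196.

\bibitem{VR} G. Vignale and M. Rasolt, \emph{Current- and spin-density-functional theory for inhomogeneous electronic systems in strong magnetic fields}, Phys. Rev. B 37 (1988), 10685--10696.

\end{thebibliography}

\end{document}
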